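\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\DF}{\mathcal D\mathrm{Fuk}}
\newcommand{\X}{\check X}

\begin{document}
\title[Categorical entropy and homologous spheres]
{Categorical entropy and homologous Lagrangian spheres}
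\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kikuta--Ouchi that the mirror quartic
has a symplectic Torelli mapping class of positive categorical entropy.
Our class is the product of the Dehn twists in two homologous Lagrangian
spheres, and we estimate its entropy by counting dimensions in Seidel's exact
sequence. No computation on the mirror surface is involved.
We also shorten the proof that Hochschild entropy does not exceed categorical
entropy.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Entropy and Torelli mapping classes}
Let $\Phi$ be an exact endofunctor of a triangulated category with a split
generator $G$. The \emph{categorical entropy} $\hcat(\Phi)$ of
Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} is the exponential growth
rate of the number of shifts of $G$ needed to build $\Phi^n(G)$. A symplectic
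mapping class acts on the derived Fukaya category, and so acquires a
categorical entropy.

A mapping class is called \emph{Torelli} if it induces the identity on
integral cohomology. On real surfaces, Thurston built Torelli classes of
positive topological entropy from two Dehn twists \cite{Thu}. Kikuta--Ouchi
found a categorical analogue on a K3 surface, the mirror quartic $\X_0$
\cite[Theorem 5.2]{KO}.

\subsection{Earlier approaches}
The proof in \cite{KO} starts from an autoequivalence of a complex quartic
surface. Its entropy is positive by Ouchi's computation \cite{Ouc}, modelled
on that of Fan \cite{Fan}, and it is cohomologically trivial by Orlov's theorem
on graded matrix factorizations. It is carried to the Novikov field by a base
change theorem, and then across homological mirror symmetry \cite{SS1}.
Finally it is lifted to a mapping class by a theorem of Sheridan--Smith
\cite{SS2}, which rests on Bayer--Bridgeland's work on stability conditions
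\cite{BB}.

The following later results are the closest to ours.
\begin{itemize}
\item
Barbacovi--Kim \cite{BK} computed the entropy of a product of two spherical
twists, under a vanishing hypothesis, by relating it to the entropy of a Serre
functor. They also obtained Torelli examples from $A_2$ configurations.
\item
Z.~Wang \cite[Corollary 3.5]{Wan} proved positivity of the entropy for certain
products of powers of twists in spherical bundles on algebraic K3 surfaces, by
expanding them as twisted complexes. This concerns the algebraic side of
mirror symmetry.
\item
Kim--Kwon \cite{KK} and Gong--Wang--Xue \cite[Theorem E]{GWX} constructed
smoothly trivial classes with exponentially growing Floer cohomology, on
Liouville domains and on polarized K3 surfaces respectively. Both need two
Lagrangian spheres meeting once. For a generic ambient form, $\X_0$ has no such
pair (Remark \ref{noA2}).
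\end{itemize}

\subsection{Main results}
We write $\tau_S$ for the Dehn twist in a Lagrangian sphere $S$. A K\"ahler
form on $\X_0$ is \emph{ambient} if it is restricted from the toric variety
containing $\X_0$, see Section \ref{sec:quartic}.

\begin{thm}[Theorem \ref{main}]\label{intro-main}
For every ambient K\"ahler form $\omega$ on $\X_0$, there are Lagrangian
spheres $B$ and $C$ such that $\phi=\tau_C\tau_B$ is Torelli and
\[
\dim HF^*(B,\phi^nB)\ge 9^n\qquad(n\ge0).
\]
Whenever $\DF(\X_0,\omega)$ has a split generator, so that $\hcat$ is defined,
\[
\hcat(\phi)\ge\log 9>0=\log\rho(H^2(\phi)).
\]
\end{thm}

This contains \cite[Theorem 5.2]{KO}. Indeed, the forms $\omega_\lambda$ in
that statement are ambient, and are chosen so that $\DF(\X_0,\omega_\lambda)$
is the derived category of a quartic surface, which has a split generator.
Mirror symmetry thus serves only to make the entropy defined.

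The Dehn twists in homologous spheres $B,C$ induce the same reflection, so
their product is Torelli. The product has exponential Floer growth as soon as
$\dim HF^*(B,C)\ge3$ (Proposition \ref{growth}). It therefore suffices to bound
\emph{one} Floer group from below. We take $C=\tau_A^2B$, and obtain the bound
by comparing two exact sequences degree by degree (Proposition \ref{square}).
The sphere $A$ is a vanishing cycle, and $B$ is its image under a symmetry of
$\X_0$. We never need to compute a map in an exact sequence, or a product in
the Fukaya category.

We also reprove the other main result of \cite{KO}. Here the original argument
is already short, and the saving is smaller.

\begin{thm}[Theorem \ref{HH}; {\cite[Theorem 2.10]{KO}}]
Let $\A$ be a smooth proper dg category. Every quasi-endofunctor
$\widetilde\Phi$ of $\per_{\mathrm{dg}}(\A)$ satisfies
\[
\max\{h_{HH^*}(\widetilde\Phi),\,h_{HH_*}(\widetilde\Phi)\}
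\le\hcat(H^0(\widetilde\Phi)).
\]
\end{thm}

\medskip
\noindent
{\bf Notation and Convention.}
For objects $E,F$ of a triangulated category over a field $k$, put
\[
i(E,F):=\sum_{j\in\ZZ}\dim_k\Ext^j(E,F).
\]
The category is \emph{Ext-finite} if these numbers are finite. Graded vector
spaces are shifted by $V[1]^j=V^{j+1}$. The letter $\rho$ denotes spectral
radius, and $\log 0$ means $-\infty$.

\section{Entropy}

\subsection{Categorical entropy}
Let $\T$ be an Ext-finite triangulated category with a split generator $G$.

\begin{dfn}[{\cite[Section 2]{DHKK}}]
For $E\in\T$, let $\delta(G,E)$ be the least $p\ge0$ such that $E$ is a direct
summand of an iterated extension of $p$ shifts of $G$. For an exact endofunctor
$\Phi$ of $\T$, put
\[
\hcat(\Phi):=\lim_{n\to\infty}\frac1n\log\delta(G,\Phi^nG).
\]
By \cite[Lemma 2.5]{DHKK}, this limit exists and is the same for all $G$.
\end{dfn}

We need only the easy half of \cite[Theorem 2.6]{DHKK}.

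\begin{lem}\label{lower}
Let $E,F\in\T$.
\begin{enumerate}
\item $i(E,F)\le\delta(G,E)\,i(G,F)$ and $i(F,E)\le\delta(G,E)\,i(F,G)$.
\item $\limsup_{n\to\infty}\frac1n\log i(F,\Phi^nE)\le\hcat(\Phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
In each variable, $i$ is invariant under shifts, additive on direct sums and
subadditive on exact triangles. This gives (1). For (2), replace $G$ by the
split generator $G\oplus E$. Then
$i(F,\Phi^nE)\le i(F,\Phi^nG)\le\delta(G,\Phi^nG)\,i(F,G)$.
\end{proof}

\subsection{Hochschild entropy}
Let $\A$ be a smooth proper dg category over $k$, and let $\K$ be the
triangulated category of quasi-endofunctors of $\per_{\mathrm{dg}}(\A)$. Choose
a split generator $G$ of $\per(\A)$, with derived endomorphism algebra $R$. By
Morita theory \cite{Toe},
\[
\K\simeq\per(R^{\mathrm{op}}\otimes R),
\]
where $\Psi$ corresponds to the bimodule $\mathbf R\mathrm{Hom}(G,\Psi G)$. The
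dg algebra $R^{\mathrm{op}}\otimes R$ is smooth and proper, so $\K$ is
Ext-finite and has a Serre functor $\mathbb S$ \cite{Shk}. Let
$\mathcal S^{-1}\in\K$ be the inverse dualizing bimodule.

\begin{dfn}[{\cite[Definitions 2.6 and 2.9]{KO}}]
For $\Psi\in\K$, put
\[
HH^j(\Psi):=\Ext^j_\K(\Psi,\id),\qquad
HH_j(\Psi):=\Ext^{-j}_\K(\mathcal S^{-1},\Psi).
\]
The \emph{Hochschild entropies} $h_{HH^*}(\Psi)$ and $h_{HH_*}(\Psi)$ are the
upper limits of $\frac1n\log\dim HH^*(\Psi^n)$ and
$\frac1n\log\dim HH_*(\Psi^n)$ as $n\to\infty$.
\end{dfn}

\begin{thm}\label{HH}
For $\widetilde\Phi\in\K$, both $h_{HH^*}(\widetilde\Phi)$ and
$h_{HH_*}(\widetilde\Phi)$ are at most $\hcat(H^0(\widetilde\Phi))$.
\end{thm}

\begin{proof}
Both $\dim HH^*(\Psi)$ and $\dim HH_*(\Psi)$ have the form $i(N,\Psi)$ with $N$
independent of $\Psi$: take $N=\mathbb S^{-1}(\id)$ and $N=\mathcal S^{-1}$
respectively. As in \cite{KO}, we use the free bimodule $P$ of rank one as a
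split generator of $\K$. Lemma \ref{lower} (1) gives
\[
i(N,\Psi)\le\delta(P,N)\,i(P,\Psi)=\delta(P,N)\,i(G,\Psi G).
\]
Put $\Psi=\widetilde\Phi^n$ and apply Lemma \ref{lower} (2) in $\per(\A)$.
\end{proof}

\section{Symplectic K3 surface}

Let $\X$ be a complex K3 surface and $\omega$ a K\"ahler form on it.

\subsection{Fukaya category}
Let $\DF(\X,\omega)$ be the split-closed derived Fukaya category over the
Novikov field $\Lambda$, as in \cite[Section 5]{SS2}. It is $\ZZ$-graded and
Ext-finite. A graded Lagrangian sphere determines an object, and
$\Ext^*(K,L)=HF^*(K,L)$ for two such spheres. A graded symplectomorphism $\phi$
induces an autoequivalence sending $L$ to $\phi L$. Its entropy $\hcat(\phi)$
depends only on the class of $\phi$ in $\pi_0\mathrm{Symp}(\X,\omega)$.

We give Dehn twists their canonical gradings. All that we use from Floer theory
are the following standard facts about graded Lagrangian spheres $S,K,L$.
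\begin{itemize}
\item[(F1)]
$HF^*(S,S)\simeq H^*(S^2;\Lambda)$ and $HF^j(K,L)\simeq HF^{2-j}(L,K)^\vee$.
The Euler characteristic of $HF^*(K,L)$ is the intersection number $K\cdot L$,
up to sign. In particular $i(S,S)=2$ and $i(K,L)=i(L,K)\ge|K\cdot L|$.
\item[(F2)]
$\tau_SS\simeq S[-1]$, see \cite[Lemma 5.7]{Sei1}. Hence
\[
HF^*(S,\tau_SL)\simeq HF^*(S[1],L)\simeq HF^*(S,L)[-1].
\]
\item[(F3)]
There is an exact triangle of graded vector spaces
\[
HF^*(S,L)\otimes HF^*(K,S)\to HF^*(K,L)\to HF^*(K,\tau_SL)\xrightarrow{[1]}.
\]
\end{itemize}
Fact (F3) is Seidel's exact sequence \cite{Sei2}; for closed Calabi--Yau
manifolds see \cite{Oh} and \cite[Proposition 9.4]{Sei4}. It is also the link
between Dehn twists and spherical twists on which \cite{SS2}, and hence
\cite{KO}, relies.

We extract information from (F3) in just one way. If
$U\xrightarrow{f}V\to W\to U[1]$ is an exact triangle of finite-dimensional
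graded vector spaces, then
\begin{equation}\label{count}
\dim W=\dim\ker f+\dim\operatorname{coker}f
\ge\sum_j|\dim U^j-\dim V^j|.
\end{equation}
In particular, $\dim W\ge\dim U-\dim V$.

\subsection{Two dimension counts}

\begin{prop}\label{growth}
Let $B,C$ be graded Lagrangian spheres such that $m:=i(B,C)\ge3$. Then
\[
i(B,(\tau_C\tau_B)^nB)\ge(m-1)^{2n}\qquad(n\ge0).
\]
\end{prop}

\begin{proof}
Let $S_n$ be $B$ for even $n$ and $C$ for odd $n$. Define
\[
L_0:=B,\qquad L_{n+1}:=\tau_{S_n}L_n,\qquad x_n:=i(S_n,L_n).
\]
By (F1) and (F2) we have $x_0=2$, $x_1=m$ and $i(S_n,L_{n+1})=x_n$. For
$n\ge1$, apply (F3) with $S=S_n$, $K=S_{n-1}=S_{n+1}$ and $L=L_n$. Its three
terms have dimensions $mx_n$, $x_{n-1}$ and $x_{n+1}$, so
\[
x_{n+1}\ge mx_n-x_{n-1}.
\]
Since $x_1\ge x_0$, induction gives $x_{n+1}\ge(m-1)x_n\ge x_n$ for all
$n\ge1$. Thus $x_n\ge(m-1)^n$. Finally,
$x_{2n}=i(B,(\tau_C\tau_B)^nB)$.
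\end{proof}

\begin{prop}\label{square}
Any graded Lagrangian spheres $A,B$ satisfy
\[
i(B,\tau_A^2B)\ge 2\,i(A,B)-2.
\]
\end{prop}

\begin{proof}
Put $U:=HF^*(A,B)\otimes HF^*(B,A)$ and $V:=HF^*(B,\tau_AB)$, and write
$u_j:=\dim U^j$, $v_j:=\dim V^j$. Apply (F3) with $S=A$ and $K=B$, first to
$L=B$ and then to $L=\tau_AB$. Rotating the first triangle, and using (F2) in
the second, we get exact triangles
\begin{gather*}
V\to U[1]\to HF^*(B,B)[1]\xrightarrow{[1]},\\
U[-1]\to V\to HF^*(B,\tau_A^2B)\xrightarrow{[1]}.
\end{gather*}
By \eqref{count},
\begin{align*}
2+i(B,\tau_A^2B)
&\ge\sum_j|v_j-u_{j+1}|+\sum_j|u_{j-1}-v_j|\\
&\ge\sum_j|u_{j+1}-u_{j-1}|\ \ge\ 2u_2.
\end{align*}
The last step holds because the finitely supported sequence
$(u_{2j})_{j\in\ZZ}$ goes from $0$ to $u_2$ and back to $0$. By the duality in
(F1),
\[
u_2=\sum_j\bigl(\dim HF^j(A,B)\bigr)^2\ge i(A,B).\qedhere
\]
\end{proof}

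\begin{rem}
Proposition \ref{growth} is a quantitative form of the simplest case of
Keating's ping-pong argument \cite{Kea}, and the threshold $m\ge3$ also appears
in \cite{BK}. In the exact setting, Keating bounds Floer ranks for all powers
of a twist, using twisted complexes and the classification of
$A_\infty$-modules over the cohomology of a sphere. Proposition \ref{square} is
weaker than her bound, but it is enough for us, and the $\ZZ$-grading makes
those tools unnecessary.
\end{rem}

\section{The mirror quartic}\label{sec:quartic}

\subsection{Two Lagrangian spheres}
We recall the construction from \cite[Subsection 1.3]{SS1}. Let
$H\simeq(\ZZ/4)^2$ be the group of automorphisms of $\PP^3_\CC$ given by
$\mathrm{diag}(\zeta_1,\dots,\zeta_4)$ with $\zeta_j^4=1$ and
$\zeta_1\zeta_2\zeta_3\zeta_4=1$. The surface $\{\sum z_j^4=0\}/H$ has six
$A_3$ points, and the \emph{mirror quartic} $\X_0$ is its minimal resolution.
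It is the preimage of this surface under a toric partial resolution
$Y\to\PP^3_\CC/H$. It lies in the smooth locus of $Y$ and is transverse to the
torus orbits. The restrictions of the toric divisors span a $19$-dimensional
subspace of $H^{1,1}(\X_0,\RR)$, with a basis given by the $18$ exceptional
curves and the pull-back of an ample class on $\PP^3_\CC/H$.

An \emph{ambient} form is the restriction to $\X_0$ of an orbifold K\"ahler form
on $Y$. The forms $\omega_\lambda$ of \cite{SS1,KO} are ambient by definition.

\begin{lem}\label{spheres}
For every ambient form $\omega$, there are Lagrangian spheres $A,B$ in
$(\X_0,\omega)$ with $|A\cdot B|\ge3$.
\end{lem}

\begin{proof}
\emph{The sphere $A$.}
Consider the classical Dwork pencil: for $t\in\CC$, let $\X_t\subset Y$ be
defined by $\sum z_j^4=t\,z_1z_2z_3z_4$. On the toric boundary this equation
does not depend on $t$, so $\X_t$ is smooth along the boundary by
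transversality. The functions $y_j=z_j^4/(z_1z_2z_3z_4)$ identify the open
orbit with $\{y_1y_2y_3y_4=1\}$, and there the equation reads $\sum y_j=t$. The
critical points of $\sum y_j$ are $(\zeta,\zeta,\zeta,\zeta)$ with $\zeta^4=1$,
and they are nondegenerate. So $\X_t$ is smooth for $0\le t<4$, and $\X_4$ has
a single node. The K\"ahler form of $Y$ defines symplectic parallel transport
along $[0,4]$, and the vanishing cycle is a Lagrangian sphere
$A\subset(\X_0,\omega)$, cf.\ \cite[Section 1]{Sei2}.

\emph{The sphere $B$.}
Let $g$ be the automorphism of $\X_0$ induced by $z_1\mapsto\sqrt{-1}\,z_1$. It
multiplies the holomorphic two-form by $\sqrt{-1}$, by the residue formula for
that form. It comes from the torus of $Y$, so it preserves each toric divisor.
Thus $g^*$ has finite order and fixes a hyperplane of the $20$-dimensional space
$H^{1,1}(\X_0,\RR)$ pointwise. Its remaining eigenvalue there is real, hence
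$\pm1$. Consequently $\iota:=g^2$ satisfies
\[
\iota^*=1\ \text{ on }H^{1,1},\qquad
\iota^*=-1\ \text{ on }H^{2,0}\oplus H^{0,2}.
\]
In particular, $\omega$ and $\iota^*\omega$ are cohomologous K\"ahler forms. By
Moser's theorem, $\iota$ is isotopic to a symplectomorphism of $(\X_0,\omega)$.
Let $B$ be the image of $A$ under this symplectomorphism.

\emph{The intersection number.}
Orient $A$ and let $a$ be its Poincar\'e dual, so that $a^2=-2$ and
$a\cdot[\omega]=0$. Let $a'$ be the orthogonal projection of $a$ to the positive
definite plane $(H^{2,0}\oplus H^{0,2})_\RR$. If $a'=0$, then $a$ is the class
of a line bundle, and $a$ or $-a$ is effective by Riemann--Roch. This
contradicts $a\cdot[\omega]=0$. Hence $a'\ne0$, and the integer $A\cdot B$
satisfies
\[
A\cdot B=a\cdot(a-2a')=-2-2(a')^2<-2.\qedhere
\]
\end{proof}

\subsection{A Torelli class of positive categorical entropy}

\begin{thm}\label{main}
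Let $\omega$ be an ambient form on $\X_0$, and let $A,B$ be as in Lemma
\ref{spheres}, with any gradings. Put $C:=\tau_A^2B$. Then
$\phi:=\tau_C\tau_B$ is Torelli, and $i(B,\phi^nB)\ge9^n$ for all $n\ge0$. If
$\DF(\X_0,\omega)$ has a split generator, as it does for the forms of
\cite[Theorem 5.2]{KO}, then
\[
\hcat(\phi)\ge\log9>0=\log\rho(H^2(\phi)).
\]
\end{thm}

\begin{proof}
By the Picard--Lefschetz formula, $\tau_S$ acts on $H_2(\X_0,\ZZ)$ as the
reflection in $[S]$. Hence $[C]=[B]$, so $\tau_C$ and $\tau_B$ induce the same
reflection. Thus $\phi$ is Torelli and $\rho(H^2(\phi))=1$.

By (F1) we have $i(A,B)\ge3$. Proposition \ref{square} gives $i(B,C)\ge4$, and
then Proposition \ref{growth} gives $i(B,\phi^nB)\ge9^n$. The bound on
$\hcat(\phi)$ follows from Lemma \ref{lower} (2).
\end{proof}

The remaining remarks are not used in the proofs.

\begin{rem}
The same argument applies to any symplectic K3 surface with Lagrangian spheres
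$A,B$ such that $i(A,B)\ge3$. The class
$\phi=\tau_A^2\tau_B\tau_A^{-2}\tau_B$ is even smoothly trivial, since squared
Dehn twists in dimension four are smoothly trivial \cite{Sei3}.
\end{rem}

\begin{rem}
For the forms used in \cite{KO}, mirror symmetry sends Torelli classes to
autoequivalences acting trivially on the Hochschild homology of the mirror
surface \cite[Subsection 1.3]{SS2}. So the mirror of $\phi$, like the example
in \cite{KO}, has entropy greater than the logarithm of its spectral radius on
the numerical Grothendieck group. It is thus a counterexample to the
Gromov--Yomdin type equality.
\end{rem}

\begin{rem}\label{noA2}
For a generic ambient form, the lattice $[\omega]^\perp\cap H^2(\X_0,\ZZ)$ is
$\ZZ^3$ with the quadratic form $2pq+4r^2$, see \cite{Dol,SS2}. A vector of
square $-2$ has $p$ and $q$ odd, so the pairing $pq'+p'q+4rr'$ of two such
vectors is even. Hence no two Lagrangian spheres meet transversely in exactly
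one point.
\end{rem}

\section{Outlook}
Our estimate concerns Lagrangian Floer cohomology, and Theorem \ref{HH} bounds
the Hochschild entropy only from above. The arguments here therefore do not
decide the following special case of the comparison problems in
\cite[Section 6]{KO}.

\begin{question}
For $\phi=\tau_C\tau_B$ as in Theorem \ref{main}, do the Hochschild cohomology
and the fixed-point Floer cohomology of $\phi^n$ grow at the exponential rate
$\hcat(\phi)$?
\end{question}

\end{document}
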